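\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{microtype}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SLE}{{\rm SLE}}
\newcommand{\CLE}{{\rm CLE}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{CLE connection probabilities from a vanishing drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Werner determined, for all $\kappa\in(8/3,8)$, the probability that the two wired arcs of a $\CLE_\kappa$ with wired/free/wired/free boundary conditions belong to the same loop. In a square, it equals $1/(1-2\cos(4\pi/\kappa))$. We give a short proof of their theorem, which is the same for simple and for non-simple loops. Revealing a second wired arc of size $\delta$ can change the average driving function of the first strand only by $O(\delta^2)$, whereas any other value of the connection probability would create a drift of order $\delta^{8/\kappa-1}$. The proof uses no loop-soups, no restriction measures and no local times.
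\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{A motivation from loop models}

Consider an O($N$) loop model in a square, in which two opposite sides are wired, that is, are declared to be pieces of loops. These two pieces end up either in one loop or in two. A quarter turn of the configuration exchanges the two possibilities and changes the weight by a factor $N$, so the first one has probability $1/(1+N)$. Computing the same probability for the conformal loop ensemble $\CLE_\kappa$ therefore tells which values of $\kappa$ can correspond to a given $N$. This was done by Miller and Werner \cite{MW}, and our purpose is to obtain their result in a simpler way.

\subsection{Content of this paper}

Fix $\kappa\in(8/3,8)$. If one explores a $\CLE_\kappa$ from two boundary points and stops both explorations in the middle of a loop, the unexplored domain has two wired arcs. Map it onto the upper half-plane $\HH$ so that these arcs become $(-\infty,0)$ and $(1-x,1)$. We call $x\in(0,1)$ the cross-ratio; conformal squares correspond to $x=1/2$. By \cite{MSW}, the conditional probability that the two arcs hook up into a single loop is a function $H(x)$. Dub\'edat's commutation relations \cite{Dub1,Dub2,BBK} determine it up to one constant $\theta=\theta_\kappa>0$:
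\begin{equation}\label{form}
H(x)=\frac{Z(x)}{Z(x)+\theta Z(1-x)},\qquad Z(x):=x^{2/\kappa}(1-x)^{1-6/\kappa}f(x),
\end{equation}
where $f(x):=F(4/\kappa,1-4/\kappa,8/\kappa;x)$ and $F$ is the hypergeometric function ${}_2F_1$. Formula \eqref{form} is the definition of $\theta_\kappa$, and the main theorem of \cite{MW} gives its value.

\begin{theorem}[Miller--Werner]\label{main}
For every $\kappa\in(8/3,8)$, one has $\theta_\kappa=-2\cos(4\pi/\kappa)$. Equivalently, the hook-up probability in a conformal square is $H(1/2)=1/(1-2\cos(4\pi/\kappa))$.
\end{theorem}

Here is the idea of the proof. The strand that completes the first wired arc is an ordinary $\SLE_\kappa$, so its driving function has mean zero. Now reveal a piece of the second exploration of size $\delta$. Mapping out this piece changes the driving function by $O(\delta^2)$. On the other hand, given this piece, the hook-up probability is a martingale, and this prescribes the drift of the strand. Unless $\theta=-2\cos(4\pi/\kappa)$, this drift has a fixed sign and is of order $\delta^{8/\kappa-1}$. That is too large, because $8/\kappa-1<2$ when $\kappa>8/3$.

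\subsection{Comments on earlier work}

\begin{itemize}
\item The proof in \cite{MW} computes the constant $C$ in $H(x)\sim Cx^{8/\kappa-1}$ by two separate arguments. For $\kappa>4$, it combines the generalized Cardy formula with the exact expectation of a Bessel local time and with excursion theory. For $\kappa<4$, it uses the decomposition of Brownian loop-soup clusters due to Qian and Werner, and the probability that an SLE meets a restriction sample. We use none of these tools: showing that a coefficient is zero only requires orders of magnitude. What we share with \cite{MW} is the background needed to define $H$ and $\theta$, one classical hypergeometric identity, and the short free field argument for the single value $\kappa=4$. We are not aware of another proof for general $\kappa$; later works such as \cite{AMY,Cai} quote the formula from \cite{MW}.
\item The value $-2\cos(4\pi/\kappa)$ is the one for which the denominator in \eqref{form} contains only one of the two possible Frobenius series at $x=0$. In conformal field theory, this is fusion in the identity channel, a familiar way of selecting partition functions; see \cite{BBK,FK}. Our contribution is a direct probabilistic reason why CLE obeys this rule.
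\item Ruling out a fractional power by comparing it with a smaller error is also how a boundary condition is obtained for the percolation one-arm exponent in \cite{LSW1}. The ``balance'' condition that Miller and Werner \cite{MW2} recently used for the backbone exponent and for annulus crossings is of the same kind. In these examples the error is bounded by an arm estimate, while here it is just a half-plane capacity. Reading off a driving function from a martingale observable goes back to \cite{LSW2}.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{Sdef} states the background results. Section~\ref{Sfour} deals with $\kappa=4$. In Section~\ref{Smain}, we prove Theorem~\ref{main} for all other $\kappa$, using two elementary lemmas whose proofs are given in Sections~\ref{Sexp} and~\ref{Sstop}.

\section{Background on CLE with two wired boundary arcs}\label{Sdef}

\subsection{The two explorations}

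We use the definitions of \cite[Sections 2 and 3]{MW}, and refer to \cite{She,SW,WW,MSWperc} for the following standard facts. An $\SLE_\kappa(\kappa-6)$ from $0$ to $\infty$ in $\HH$ is a continuous curve with a scale-invariant law, which traces (parts of) $\CLE_\kappa$ loops one after the other. When it is in the middle of a loop, the traced part of this loop forms a boundary arc of the unexplored domain. This is the \emph{wired arc}; its endpoints are the tip $w$ and the point $o$ where the tracing of the loop began. We call the length of its image under the Loewner map the \emph{gap}, and we set the gap to $0$ at all other times. The gap is $\sqrt\kappa$ times a reflected Bessel process of dimension $3-8/\kappa$. In particular, it is continuous, unbounded, and positive on a dense set of times.

Take a $\CLE_\kappa$ in the unit disk and two boundary points $z,z'$. The first exploration $\xi$ is an $\SLE_\kappa(\kappa-6)$ exploration of this CLE from $z$ to $z'$. The second one, $\xi'$, starts from $z'$:
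\begin{itemize}
\item For $\kappa\in(4,8)$, it is the time-reversal of $\xi$, which is again an $\SLE_\kappa(\kappa-6)$ \cite{IG3}.
\item For $\kappa\in(8/3,4)$, the path $\xi$ traces all loops clockwise and is stopped in the middle of a loop $L$. Then $\xi'$ is a counterclockwise $\SLE_\kappa(\kappa-6)$ exploration, aimed at $o$, of the CLE in the domain that remains when $L$ is completed. Once it hits $L$, it follows $L$ counterclockwise. Note that $\xi'$ does not depend on where along $L$ we stop $\xi$.
\item For $\kappa=4$, the paths $\xi$ and $\xi'$ are symmetric $\SLE_4(-2)$ explorations that are conditionally independent given the CLE. They are considered while they are disjoint.
\end{itemize}

We will use the following two results.
\begin{enumerate}[(A)]
\item \emph{One wired arc} \cite{She,WW,MSWperc}. Stop $\xi$ at a stopping time in the middle of a loop. Given the past, the rest of this loop is a chordal $\SLE_\kappa$ from $w$ to $o$ in the unexplored domain, with independent CLEs in the components outside of the loop. The path $\xi$ follows this curve as long as it has not separated $o$ from $z'$.
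\item \emph{Two wired arcs} \cite[Lemma 3.1 and Section 3.2]{MSW}. Let $\kappa\ne4$. There is a function $H:(0,1)\to(0,1)$ with the following property. Let $t$ be a stopping time for $\xi$, and let $s$ be a stopping time for the filtration of $\xi'$ enlarged by $\xi|_{[0,t]}$. On the event that the stopped explorations leave a domain with two wired arcs and cross-ratio $x\in(0,1)$, the conditional probability given $\xi|_{[0,t]}$ and $\xi'|_{[0,s]}$ that they are tracing the same loop is $H(x)$.
\end{enumerate}

\subsection{What the commutation relations give}

The remaining background result is that the function $H$ in (B) has the form \eqref{form} for some $\theta>0$; see \cite[Section 4]{Dub1}, \cite[Section 8]{BBK} and the review in \cite[Section 4]{MW}. We briefly recall the reason, which also shows why it says nothing about $\theta$.

Given the way in which the arcs hook up, each of the two missing strands is an $\SLE_\kappa$ in the complement of the other. This characterizes their joint law, and each strand is then a hypergeometric SLE (see \cite[Section 6]{Wu}). Grow the strand from $w$, stopping it before it gets close to the other marked points, and let $x_t$ be the cross-ratio at time $t$. The density of its law given one loop with respect to its law given two loops is $R(x_t)/R(x_0)$, where $R(x):=Z(x)/Z(1-x)$. By Bayes' formula and (B), the same holds with $H/(1-H)$ in place of $R$. Hence $H/(1-H)$ is a constant multiple of $R$, which is \eqref{form}.

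\section{The case $\kappa=4$}\label{Sfour}

For $\kappa=4$, one uses the Gaussian free field (GFF) to see that $H$ is well defined, and this gives its value at the same time. The argument is that of \cite[Section 3]{MW}, written here for a general cross-ratio.

Give the loops fair signs, independently of each other and of the explorations. Inside each loop, add $2\lambda$ times its sign to an independent zero-boundary GFF, where $2\lambda$ is the height gap. The result is a GFF $\Gamma$ that determines the signed CLE (this is the coupling of Miller and Sheffield, see \cite{ASW}). By (A) and the level line coupling of $\SLE_4$ \cite{SS}, each stopped exploration is a local set of $\Gamma$, and the rest of its current loop is a level line. The two explorations are conditionally independent given $\Gamma$, so their union is also local, with the inherited boundary values \cite[Lemmas 3.10 and 3.11]{SS}. (One applies this at deterministic times, and approximates stopping times from above.) Thus, given both explorations and the signs $\sigma,\sigma'$ of their current loops, the field in the unexplored domain is a GFF with boundary values $2\lambda\sigma,0,2\lambda\sigma',0$. When $\sigma=\sigma'$, its level lines join the two wired arcs with probability equal to the cross-ratio $x$ \cite[Theorem 1.4]{PW}.

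Let $P$ be the hook-up probability given the explorations only. The event $\sigma=\sigma'$ is certain if the arcs hook up, and has probability $1/2$ if they do not. Therefore
\[
x=\frac{P}{P+(1-P)/2},\qquad\text{that is,}\qquad P=\frac{x}{x+2(1-x)}.
\]
Since $Z(x)/Z(1-x)=x/(1-x)$ when $\kappa=4$, this is \eqref{form} with $\theta_4=2$.

\section{Main steps of the proof of Theorem~\ref{main}}\label{Smain}

From now on $\kappa\neq4$, and we write
\[
\nu:=8/\kappa-1\in(0,2)\setminus\{1\},\qquad N:=-2\cos(4\pi/\kappa).
\]
The constants implicit in $O(\cdot)$ and $\asymp$ are deterministic and depend only on $\kappa$. The open disk of radius $r$ around $u$ is $B(u,r)$. For a hull $J\subset\overline{B(u,r)}$ with $u\in\R$, let $g_J:\HH\setminus J\to\HH$ be the conformal map with $g_J(\zeta)=\zeta+o(1)$ at infinity. Then \cite[Corollary 3.44 and Proposition 3.46]{Law}
\begin{equation}\label{hull}
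\begin{aligned}
|g_J(\zeta)-\zeta|&\le 3r &&\text{for all }\zeta\in\HH\setminus J,\\
|g_J(\zeta)-\zeta|&=O(r^2/|\zeta-u|) &&\text{when }|\zeta-u|\ge2r.
\end{aligned}
\end{equation}

\subsection{Set-up and two lemmas}

Define, for $y>0$,
\[
h(y):=H(1-e^{-y}),\qquad m(y):=1-\nu+2\tanh(y/2)\,\frac{h''(y)}{h'(y)}.
\]
The function $m$ will describe the drift. The first lemma is a statement about the explicit function \eqref{form}, valid for any $\theta>0$.

\begin{lemma}\label{expansion}
For small $y$, one has $h(y)\asymp y^\nu$, $h'(y)>0$ and
\[
m(y)=-2\nu\,(1-\theta/N)\,h(y)+O(y^2).
\]
\end{lemma}

Stop $\xi$ at some stopping time $t_0$ at which it is almost surely in the middle of a loop, for instance when its gap first equals $1$ in a fixed uniformization. Map the unexplored domain onto $\HH$, reflecting if necessary, so that $(w,o,z')$ goes to $(0,\infty,1)$. The wired arc becomes $\R_-$. By (A), the rest of the current loop becomes an $\SLE_\kappa$ from $0$ to $\infty$, which we call $\gamma$. The second exploration becomes a curve $\gamma'$ started from $1$. Let $x_s$ be the cross-ratio of the domain left by $\xi[0,t_0]$ and $\xi'[0,s]$, with $x_s=0$ when $\xi'$ is not in the middle of a loop. Like the gap, it is continuous in $s$ and positive on a dense set of times.

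The second lemma says that we can stop $\gamma'$ while it is small, but with a wired arc that is not much smaller.

\begin{lemma}\label{stopping}
Fix $\mu>1$. For every small $\delta$, there is a stopping time $\tau$ for the filtration of $\xi'$ enlarged by $\xi|_{[0,t_0]}$ such that the event
\[
G:=\{\gamma'[0,\tau]\subset B(1,2\delta)\text{ and }x_\tau>0\}
\]
satisfies $\P[G^c]\le\delta^2$, and such that $\P[x_\tau\ge\delta^\mu]\to1$ as $\delta\to0$.
\end{lemma}

We now prove the theorem. Since $\nu<2$, we can fix $\mu>1$ with $\mu\nu<2$. Let $\delta$ be small, take $\tau$ and $G$ from Lemma~\ref{stopping}, and let $K$ be the hull of $\gamma'[0,\tau]$.

\subsection{The average displacement is $O(\delta^2)$}

Let $(g_t)$ be the Loewner maps of $\gamma$ and let $W$ be its driving function, which is $\sqrt\kappa$ times a Brownian motion. Let $T$ be the exit time of $\gamma$ from $B(0,1/10)$. This time is positive and bounded, and it does not depend on $\delta$. By \eqref{hull}, $|W_t|\le4/10$ for $t\le T$. In particular $\E[W_T]=0$.

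On $G$ and for $t\le T$, put $\varphi_t:=g_{g_t(K)}$. The map $\varphi_t\circ g_t$ removes both $\gamma[0,t]$ and $K$. It sends the two wired arcs to intervals $(-\infty,U_t)$ and $(a_t,b_t)$, where
\[
U_t=\varphi_t(W_t)<a_t<b_t .
\]
By \eqref{hull}, Schwarz reflection and Cauchy's estimate, we have $g_t(1)-W_t\in[3/10,17/10]$ and $|g_t'|\le3$ on $B(1,1/4)$. So $g_t(K)$ lies within distance $6\delta$ of $g_t(1)$. Applying the same estimates to $\varphi_t$, we obtain
\begin{equation}\label{bounds}
\begin{gathered}
U_t=W_t+O(\delta^2),\qquad \varphi_t'(W_t)\asymp1,\\
a_t-U_t\asymp b_t-U_t\asymp1,\qquad b_t-a_t=O(\delta).
\end{gathered}
\end{equation}
Since $W_T$ is bounded with mean zero and $\P[G^c]\le\delta^2$, it follows that
\begin{equation}\label{small}
\E[\one_G(U_T-U_0)]=\E[\one_GW_T]+O(\delta^2)=O(\delta^2).
\end{equation}

\subsection{The drift given the second exploration}

We keep working on $G$ with $t\le T$, and we set
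\[
p_t:=\frac1{a_t-U_t},\qquad q_t:=\frac1{b_t-U_t},\qquad Y_t:=\log\frac{p_t}{q_t},\qquad dv_t:=\varphi_t'(W_t)^2\,dt .
\]
The image of $\gamma$ under $\varphi_0$ is a Loewner chain driven by $U$ with capacity clock $v$, and $(t,\zeta)\mapsto\varphi_t(\zeta)$ is $C^1$ near $(t,W_t)$. These are deterministic facts \cite[Section 4.6.1]{Law}. Hence
\begin{equation}\label{flow}
da_t=2p_t\,dv_t,\qquad db_t=2q_t\,dv_t,\qquad d\langle U\rangle_t=\kappa\,dv_t .
\end{equation}
Here $\langle U\rangle$ is the pathwise quadratic variation along dyadic partitions, so it does not depend on a choice of filtration. By \eqref{flow}, $d\log(b_t-a_t)=-2p_tq_t\,dv_t$. By \eqref{bounds}, $Y_t=\log(1+(b_t-a_t)p_t)\asymp b_t-a_t$. The cross-ratio at time $t$ is $1-e^{-Y_t}$, and so
\begin{equation}\label{Ysize}
Y_t\asymp Y_0\asymp x_\tau=O(\delta).
\end{equation}

Let $\mathcal G_t$ be the $\sigma$-field generated by $\xi|_{[0,t_0]}$, $\xi'|_{[0,\tau]}$ and $\gamma|_{[0,t\wedge T]}$; note that $G\in\mathcal G_0$. Before time $T$, the curve $\gamma$ does not separate $1$ from $\infty$, so by (A) it is the continuation of the first exploration. Let $E$ be the event that $\gamma'$ is at time $\tau$ tracing the loop that contains $\gamma$. Then (B) gives
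\[
\P[E\mid\mathcal G_t]=h(Y_{t\wedge T})\qquad\text{on }G .
\]
Thus, on $G$, the process $h(Y_{t\wedge T})$ is a continuous $(\mathcal G_t)$-martingale. As $h$ is smooth and $h'>0$ on the range of $Y$, the process $Y$ is a semimartingale, and so is $U=a-(b-a)/(e^Y-1)$. It\^o's formula and \eqref{flow} now give
\[
dY=(p-q)\,dU+\Big(\frac\kappa2-2\Big)(p^2-q^2)\,dv
\]
and
\[
\frac{d\,h(Y)}{(p-q)h'(Y)}=dU+\Big[\Big(\frac\kappa2-2\Big)(p+q)+\frac\kappa2(p-q)\frac{h''(Y)}{h'(Y)}\Big]dv .
\]
Because $\kappa/2-2=\kappa(1-\nu)/4$ and $(p-q)/(p+q)=\tanh(Y/2)$, the square bracket equals $\frac\kappa4(p+q)m(Y)$. The left-hand side is the increment of a local martingale. Its total quadratic variation $\kappa v_T$ is bounded, so it is a true martingale. Therefore
\begin{equation}\label{drift}
\E[\one_G(U_T-U_0)]=-\frac\kappa4\,\E\Big[\one_G\int_0^T(p_t+q_t)\,m(Y_t)\,dv_t\Big].
\end{equation}

\subsection{Conclusion}

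Suppose that $\theta\ne N$. Since $\nu<2$, Lemma~\ref{expansion} shows that for small $y$, the function $m$ has a constant sign and $|m(y)|\asymp y^\nu$. By \eqref{bounds}, \eqref{Ysize} and \eqref{drift},
\[
\big|\E[\one_G(U_T-U_0)]\big|\asymp\E[\one_G\,T\,x_\tau^\nu]\ge\delta^{\mu\nu}\,\E\big[T\,\one_{G\cap\{x_\tau\ge\delta^\mu\}}\big].
\]
By Lemma~\ref{stopping}, the last expectation tends to $\E[T]>0$ as $\delta\to0$. Since $\mu\nu<2$, this contradicts \eqref{small}. Hence $\theta=N$, which is Theorem~\ref{main}. \qed

\section{Proof of Lemma~\ref{expansion}}\label{Sexp}

Put $\alpha:=4/\kappa=(1+\nu)/2$, so that $f(x)=F(\alpha,1-\alpha,1+\nu;x)$, and let $\tilde f(x):=F(\alpha,1-\alpha,1-\nu;x)$. As $\nu$ is not an integer, the connection formula and Euler's transformation \cite[15.3.6 and 15.3.3]{AS} give
\[
f(1-x)=f(1)\,\tilde f(x)+\frac{\Gamma(1+\nu)\Gamma(-\nu)}{\Gamma(\alpha)\Gamma(1-\alpha)}\Big(\frac{x}{1-x}\Big)^{\nu}f(x),
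\]
where $f(1)=\Gamma(1+\nu)\Gamma(\nu)/(\Gamma(\alpha)\Gamma(\alpha+\nu))>0$. By the reflection formula, the coefficient of the second term is
\[
-\frac{\sin(\pi\alpha)}{\sin(\pi\nu)}=\frac{\sin(\pi\alpha)}{\sin(2\pi\alpha)}=-\frac1N .
\]
Take $x=1-e^{-y}$, so that $x/(1-x)=e^y-1$. Formula \eqref{form} reads $1/h(y)=1+\theta(e^y-1)^{-\nu}f(1-x)/f(x)$. Hence
\[
\frac1{h(y)}=c+S(y),\quad\text{where}\quad c:=1-\frac\theta N,\quad S(y):=\theta f(1)\,(e^y-1)^{-\nu}\,\frac{\tilde f(x)}{f(x)} .
\]
Since $\alpha(1-\alpha)=(1-\nu^2)/4$, we have $\tilde f'(0)-f'(0)=(1+\nu)/4-(1-\nu)/4=\nu/2$. So
\[
\frac{\tilde f(x)}{f(x)}=1+\frac{\nu y}2+O(y^2),\qquad \Big(\frac{e^y-1}{y}\Big)^{-\nu}=1-\frac{\nu y}2+O(y^2).
\]
The linear terms cancel. Thus $y^\nu S(y)$ is analytic at $0$, with a positive value and a vanishing derivative there. It follows that
\[
S\asymp y^{-\nu},\qquad yS'/S=-\nu+O(y^2),\qquad yS''/S'=-\nu-1+O(y^2).
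\]
In particular, $h\asymp y^\nu$ and $h'=-S'h^2>0$ for small $y$. Taking the logarithmic derivative of $h'$ and using $Sh=1-ch$, we get
\[
\frac{yh''}{h'}=\frac{yS''}{S'}-2\,\frac{yS'}{S}\,(1-ch)=\nu-1-2\nu c\,h+O(y^2).
\]
As $2\tanh(y/2)=y(1+O(y^2))$, this gives $m=-2\nu c\,h+O(y^2)$. \qed

\section{Proof of Lemma~\ref{stopping}}\label{Sstop}

Let $\tau_0$ be the first time $s$ at which $x_s=\delta^\mu$ or $|\gamma'(s)-1|=\delta$. We first show by scaling that
\begin{equation}\label{first}
\P[x_{\tau_0}=\delta^\mu]\to1\qquad\text{as }\delta\to0 .
\end{equation}

By definition, $\xi'$ starts as an $\SLE_\kappa(\kappa-6)$ in a domain that agrees with the disk near $z'$. So an initial piece of $\gamma'$ is the image of an $\SLE_\kappa(\kappa-6)$ from $0$ to $\infty$ in $\HH$ under a random map $\Psi$ that is conformal near $0$ and real on the real line, with $\Psi(0)=1$ and $\Psi'(0)>0$. We do not need $\Psi$ to be independent of this SLE. Let $J_r$ be the hull of the SLE at the first time $s(r)$ at which its gap equals $r$. By scaling, $J_r$ has the law of $rJ_1$. As $J_r$ increases with $r$, it almost surely shrinks to $0$ as $r\to0$.

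For small $r$, the maps $\Psi_r:=g_{\Psi(J_r)}\circ\Psi\circ g_{J_r}^{-1}$ extend by Schwarz reflection to a neighborhood of $0$ that does not depend on $r$. By \eqref{hull}, they converge there uniformly to $\Psi$, so their derivatives converge too. The image under $g_{\Psi(J_r)}$ of the wired arc of $\gamma'$ is the image under $\Psi_r$ of an interval of length $r$ that shrinks to $0$. Its length is therefore $(\Psi'(0)+o(1))r$. Its endpoints tend to $1$, while $g_{\Psi(J_r)}(0)\to0$. Hence
\[
x_{s(r)}/r\to\Psi'(0)>0\qquad\text{almost surely}.
\]
Now take $r=\delta^{(1+\mu)/2}$, so that $\delta^\mu\ll r\ll\delta$. With probability tending to $1$, we have both $\Psi(J_r)\subset B(1,\delta/2)$ and $x_{s(r)}>\delta^\mu$. This proves \eqref{first}.

For $n\ge\delta^{-\mu}$, let $\tau_n$ be the first time $s\ge\tau_0$ at which $x_s\ge1/n$ or $|\gamma'(s)-1|=2\delta$. On the event in \eqref{first}, $\tau_n=\tau_0$. Moreover, $\gamma'$ is continuous and the times with $x_s>0$ are dense, so there is almost surely such a time after $\tau_0$ and before $\gamma'$ leaves $B(1,2\delta)$. For fixed $\delta$, the probability that $\gamma'[0,\tau_n]\subset B(1,2\delta)$ and $x_{\tau_n}>0$ therefore tends to $1$ as $n\to\infty$. Choose $n=n(\delta)$ so that this probability is at least $1-\delta^2$, and set $\tau:=\tau_n$. \qed

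\end{document}
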